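\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\sn}{\tilde{\nu}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}

\title{Sleptons in Heavy Molecules and at Hadron Colliders\\ in $R$-Parity Violating SUSY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $R$-parity is broken, a sneutrino can be formed in $d\bar d$ annihilation and decay to $\mu^+\mu^-$, at a rate governed by the product $\lambda_{232}\lambda'^*_{311}$. Pion decay tightly restricts the real part of this product, but the imaginary part has been much less constrained. We show that it induces, through a muon loop and two photons, a $CP$-odd electron--nucleus interaction which is coherent over the nucleus. The two-loop amplitude is calculated including its constant term, and the Coulomb corrections are summed to leading logarithmic accuracy. Existing HfF$^+$ data then imply $|\im(\lambda_{232}\lambda'^*_{311})|\lesssim 2.7\times10^{-3}$ for a 1 TeV sneutrino. This is about 50 times stronger than the latest limit from electric dipole moments, and 20 times stronger with pessimistic theoretical input. Together with pion decay and muon capture it gives $|\lambda_{232}\lambda'_{311}|\lesssim(0.012)^2$ at a mass of 200 GeV, for any phase and any sneutrino width.
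\end{abstract}

\section{Introduction}

Lepton number can be violated in the supersymmetric Standard Model by the trilinear superpotential
\begin{equation}
W=\tfrac12\lambda_{ijk}L_iL_jE^c_k+\lambda'_{ijk}L_iQ_jD^c_k ,
\end{equation}
see \cite{review} for a review. Sleptons then couple to pairs of ordinary fermions and can appear as $s$-channel resonances. Kalinowski \cite{K}, reporting on work with R\"uckl, Spiesberger and Zerwas \cite{KRSZ}, analyzed such signals at LEP2 and the Tevatron. From the Tevatron dielectron spectrum he estimated the bound $\lambda_{131}\lambda'_{311}\lesssim(0.08)^2\,\tilde\Gamma^{1/2}$, with $\tilde\Gamma$ the sneutrino width in GeV. He also noted that the predictions carry over to dimuons if $\lambda_{131}$ is replaced by $\lambda_{232}$.

The QCD corrections have since been calculated \cite{QCD}, and the searches have moved to the LHC \cite{LHC,tails}. The electron channel is also severely constrained at low energies. Its real part enters $\pi\to e\nu$ \cite{mesons}, and its imaginary part generates at tree level \cite{Herczeg} the interaction
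\begin{equation}
{\cal L}=\frac{G_F}{\sqrt2}\,C_S\;\bar e\,i\gamma_5e\;\bar NN ,
\label{CS}
\end{equation}
which is probed by electric dipole moment (EDM) experiments on paramagnetic molecules. The muon channel has no such tree-level effect. The EDM limit on $\im(\lambda_{232}\lambda'^*_{311})$ has instead been derived from the Barr--Zee contribution to the neutron EDM \cite{BZ}, most recently by Altmannshofer, Dev, Soni and Xu \cite{ADSX}. In the effective theory, Kumar and Mereghetti \cite{KM} likewise found weak limits on some muonic operators from diamagnetic atoms, while Ardu and Valori \cite{AV} surveyed the contributions to $C_S$ mainly at one loop.

In this paper we show that the muonic couplings do generate (\ref{CS}), through the chain
\begin{equation}
\mbox{nucleus}\ \to\ \sn^*\ \to\ \mbox{muon loop}\ \to\ \gamma^*\gamma^*\ \to\ \mbox{electron}.
\label{chain}
\end{equation}
The last steps of this chain are known. Two-photon exchange as a source of $C_S$ was introduced for hadronic $CP$ violation by Flambaum, Pospelov, Ritz and Stadnik \cite{FPRS} and refined by Mulder, Timmermans and de Vries \cite{MTV}. Ema, Gao and Pospelov used muon loops to limit the muon EDM, and gave the leading logarithm for the transfer of a pseudoscalar coupling from muons to electrons in a study of long-range forces \cite{EGP}. The loop integral itself is that of the fermion-loop model of $\pi^0\to e^+e^-$ \cite{pi0}. What is new here, to our knowledge, is the application to muon--quark contact interactions, the treatment of the nuclear Coulomb field for this amplitude, and the resulting limits.

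\section{Slepton Exchange and the Muon Loop}

As in \cite{K}, we keep two Yukawa couplings which violate the same lepton flavor, and we place the quark mixing in the up sector. The relevant terms are
\begin{equation}
{\cal L}=\sn_\tau\left(\lambda_{232}\,\bar\mu_R\mu_L-\lambda'_{311}\,\bar d_Rd_L\right)
-\tilde\tau_L\left(\lambda_{232}\,\bar\mu_R\nu_\mu-\lambda'_{311}V^*_{ud}\,\bar d_Ru_L\right)+h.c.
\end{equation}
At low energies they give
\begin{equation}
{\cal L}_{\rm eff}=-C\left[(\bar\mu_R\mu_L)(\bar d_Ld_R)+\xi\,V_{ud}\,(\bar\mu_R\nu_\mu)(\bar u_Ld_R)\right]+h.c.,
\qquad C=r\,\frac{\lambda_{232}\lambda'^*_{311}}{m^2_{\sn}} .
\label{Leff}
\end{equation}
The coefficient $C$ is defined at 2 GeV. The factor $r=m_d(2\,{\rm GeV})/m_d(m_{\sn})$ accounts for QCD running, with $r\simeq1.85$ for $m_{\sn}=200$ GeV and $r\simeq2.06$ for 1 TeV.

The real number $\xi=m^2_{\sn}({\cal M}^{-2})_{LL}$ contains the stau mass matrix ${\cal M}^2$. A positive matrix obeys $({\cal M}^{-2})_{LL}\ge1/{\cal M}^2_{LL}$, and ${\cal M}^2_{LL}\simeq m^2_{\sn}-m_W^2\cos2\beta$. Therefore
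\begin{equation}
\xi\ge m^2_{\sn}/(m^2_{\sn}+m_W^2).
\label{xi}
\end{equation}

The $CP$-odd part of the neutral operator is
\begin{equation}
\tfrac12\im C\,\left[(\bar\mu\,i\gamma_5\mu)(\bar dd)-(\bar\mu\mu)(\bar d\,i\gamma_5d)\right].
\label{odd}
\end{equation}
In a nucleus with nucleon density $n(x)$, the first term provides the muon field with a pseudoscalar source,
\begin{equation}
{\cal L}=a(x)\,\bar\mu\,i\gamma_5\mu,\qquad a(x)=\tfrac12\im C\;g_d\,n(x),\qquad g_d=\langle N|\bar dd|N\rangle .
\label{source}
\end{equation}
The vacuum condensate adds a constant to $a$, which a chiral rotation of the muon field removes. We now calculate the coupling $\kappa\,a\,\bar e\,i\gamma_5e$ induced for a free electron. We write $M=m_\mu$, $m=m_e$ and take $\epsilon^{0123}=+1$.

\medskip\noindent (a) {\it The muon triangle:}
Let the source carry momentum $q=k_1+k_2$ into two photons. The Dirac trace equals $4iM\epsilon^{\mu\nu k_1k_2}$, independently of the loop momentum, and the scalar integral is $-iF/32\pi^2M^2$. Adding both orientations of the loop gives the vertex
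\begin{equation}
i\Gamma^{\mu\nu}=i\,\frac{\alpha}{\pi}\,\frac aM\,F\,\epsilon^{\mu\nu k_1k_2},\qquad
F\to F(Q^2)=\int_0^1\frac{M^2\,dx}{M^2+x(1-x)Q^2},
\label{triangle}
\end{equation}
where the form of $F$ shown applies for $q\to0$ and $k_1^2=k_2^2=-Q^2$.

\medskip\noindent (b) {\it The photon loop:}
Attaching both photons to an electron of momentum $p$, we have
\begin{equation}
i{\cal A}=-4\alpha^2\frac aM\int\!\frac{d^4k}{(2\pi)^4}\,
\frac{F\,\epsilon^{\mu\nu kq}\;\bar u'\gamma_\nu(\sla p+\sla k+m)\gamma_\mu u}{k^2\,(q-k)^2\,(k^2+2p\cdot k)} .
\end{equation}
The integral converges in four dimensions. Both $\epsilon^{\mu\nu kq}$ and $\bar u'\gamma_5u$ are of first order in $q$, so $q$ can be set to zero elsewhere. The term $(\sla p+m)\gamma_\mu u=2p_\mu u$ then leads to $p_\mu p_\nu$ and drops out.

In the remaining term only the totally antisymmetric part $i\epsilon_{\nu\rho\mu\sigma}\gamma^\sigma\gamma_5$ of $\gamma_\nu\gamma_\rho\gamma_\mu$ contributes. With $S^\sigma=\bar u'\gamma^\sigma\gamma_5u$,
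\begin{equation}
\epsilon^{\mu\nu kq}\,\bar u'\gamma_\nu\sla k\gamma_\mu u=-2i\left[k^2\,q\cdot S-(k\cdot q)(k\cdot S)\right]
\ \to\ -\tfrac{2i}{3}\,(2k^2+k_0^2)\;q\cdot S .
\end{equation}
The last step is the average over the directions of ${\bf k}$ in the electron rest frame. We use $q\cdot S=2m\,\bar u'\gamma_5u$ and rotate to $k_0=iQ\cos\chi$, so that $d^4k=4\pi i\,Q^3\sin^2\!\chi\,d\chi\,dQ$. Comparison with $i{\cal A}=-\kappa a\,\bar u'\gamma_5u$ gives
\begin{equation}
\kappa=\frac{\alpha^2}{2\pi^2}\,\frac{m_e}{m_\mu}\,L ,
\label{kappa}
\end{equation}
where for a free electron $L$ takes the value
\begin{equation}
L_0=\int_0^\infty\frac{dQ}{Q}\,F(Q^2)\,w(Q),\qquad
w(Q)=\frac{8}{3\pi}\int_0^\pi d\chi\,\frac{Q^2\sin^2\!\chi\,(2+\cos^2\!\chi)}{Q^2+4m^2\cos^2\!\chi}.
\label{L0}
\end{equation}
The integrand is positive, with $w\to3$ for $Q\gg m$ and $w\to8Q/3m$ for $Q\ll m$.

\medskip\noindent (c) {\it The constant term:}
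Up to powers of $m/M$,
\begin{equation}
\int_0^\infty\frac{F(Q^2)\,dQ^2}{Q^2+4m^2\cos^2\!\chi}
=\int_0^1dx\,\ln\frac{M^2}{4m^2\,x(1-x)\cos^2\!\chi}=\ln\frac{M^2}{m^2}+2-\ln(4\cos^2\!\chi).
\end{equation}
The angular weight is $\sin^2\!\chi\,(2+\cos^2\!\chi)=\frac98-\cos2\chi-\frac18\cos4\chi$, and $\ln(4\cos^2\!\chi)=2\cos2\chi-\cos4\chi+\dots$. Hence
\begin{equation}
L_0=3\ln\frac Mm+3+\frac54=3\ln\frac{Q_+}{Q_-}=20.2,\qquad
Q_+=M\exp(1),\quad Q_-=m\exp(-\tfrac5{12}).
\label{L0val}
\end{equation}
The constant 3 arises at $Q\sim M$ and the constant $5/4$ at $Q\sim m$. The logarithm agrees with \cite{EGP}. After the replacement $a/M\to\pi^0/F_\pi$, the normalization agrees with the pion-exchange amplitude of \cite{MTV}.

\section{Yukawa Couplings}

Two low-energy observables have so far provided the main limits on $\lambda_{232}\lambda'^*_{311}$. All experimental limits are at 95\% CL unless stated otherwise.

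\medskip\noindent (i) {\it Neutron EDM:}
Ref.~\cite{ADSX} obtains $|\im(\lambda_{i22}\lambda'^*_{i11})|<0.146$ for $i=1,3$ and sfermion masses of 1 TeV. Recall that $\lambda_{322}=-\lambda_{232}$.

\medskip\noindent (ii) {\it Pion decay:}
The pion matrix elements of $\bar u\gamma^\mu\gamma_5d$ and $\bar u\gamma_5d$ are related by the equation of motion. The charged operator in (\ref{Leff}) therefore multiplies the $\pi\to\mu\nu$ amplitude by $1+z$ \cite{mesons}, where
\begin{equation}
z=\frac{m_\pi^2}{m_\mu(m_u+m_d)}\,\frac{\xi\,C}{2\sqrt2\,G_F}=8.25\times10^5\,{\rm GeV}^2\;\xi\,C
\label{z}
\end{equation}
for $m_u+m_d=6.77$ MeV \cite{FLAG}. The ratio $\Gamma(\pi\to e\nu)/\Gamma(\pi\to\mu\nu)$ is measured to be $1.2327(23)\times10^{-4}$ \cite{PDG} and predicted to be $1.2352(1)\times10^{-4}$ \cite{CR}. It follows that
\begin{equation}
0.9984<|1+z|^2<1.0057 .
\label{ring}
\end{equation}
A purely imaginary product is thus limited to $|z|<0.075$, which corresponds to $0.044$ at 1 TeV. For a general phase, (\ref{ring}) allows a whole ring in the complex plane, on which $|\im z|$ reaches unity.

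\section{Sleptons in Heavy Molecules}

The most sensitive experiment uses HfF$^+$ with the spinless nucleus $^{180}$Hf \cite{JILA}. Attributing its result to (\ref{CS}) gives
\begin{equation}
C_S=(-1.4\pm2.2_{\rm stat}\pm0.7_{\rm syst})\times10^{-10},\qquad |C_S|<5.3\times10^{-10},
\label{exp}
\end{equation}
where we have converted the measurement to a 95\% limit with a folded Gaussian. From (\ref{source}) and (\ref{kappa}) the prediction is
\begin{equation}
\frac{G_F}{\sqrt2}\,C_S=\frac{\alpha^2}{4\pi^2}\,\frac{m_e}{m_\mu}\,L\;g_d\,\im C .
\label{master}
\end{equation}
We use $g_d=\sigma_{\pi N}/(m_u+m_d)=8.7$, from $\sigma_{\pi N}=59.1(3.5)$ MeV \cite{sigma}. The isovector correction is about 1\%, and two-nucleon effects are neglected. Lattice values near 43 MeV \cite{FLAG} would give $g_d\simeq6.3$. It remains to find $L$ for a bound electron and to check the competing contributions.

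\medskip\noindent (a) {\it The Coulomb field:}
The value $L=L_0$ holds for $Z\alpha\to0$. As remarked in \cite{MTV}, this zero-momentum limit need not be accurate in a heavy molecule. The observable is the matrix element between $s_{1/2}$ and $p_{1/2}$ waves. Between the nuclear radius $R$ and $1/m$, their transition density behaves as
\begin{equation}
\bar\psi_s\,i\gamma_5\psi_p\propto|{\bf x}|^{-\eta},\qquad \eta=2-2\sqrt{1-Z^2\alpha^2}.
\label{density}
\end{equation}
This produces powers of $(Z\alpha)^2\ln(mR)$, as it does in the radiative corrections to atomic parity violation \cite{MST}. They can be summed by dividing the photon loop into three regions.

For $Q\gg1/R$ the loop is small compared with the nucleus, and $Q$ is large compared with the Coulomb potential. This region renormalizes the contact operator, and its contribution to (\ref{L0}) is unchanged.

For $m\ll Q\ll1/R$ the nucleus is pointlike and $F=1$. The photon fields fall off exponentially at distances beyond $1/Q$. At these distances $\bar e\,i\gamma_5e$ is the only $P$- and $T$-odd rotational scalar that can be formed from the leading, constant spinors. It flips chirality, so the amplitude is linear in $m$. Once this factor is extracted, the Coulomb problem has no scale other than $Q$. By (\ref{density}), the contribution per unit $\ln Q$, relative to the contact matrix element, must then be
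\begin{equation}
w(Q)=3\,c(Z\alpha)\,(QR)^\eta,\qquad c(0)=1 .
\end{equation}
Since $\bar e\,i\gamma_5e$ is even under charge conjugation, odd powers of $Z$ are absent and $c=1+O(Z^2\alpha^2)$.

For $Q\lesssim m$ the electron mass ends the logarithm, as in (\ref{L0}). Corrections of order $\pi Z\alpha$ can occur here, but this region carries the reduced weight $(mR)^\eta$.

Joining the regions at $Q_0\simeq1/R$ and setting $c=1$, we obtain
\begin{equation}
L=3\ln\frac{Q_+}{Q_0}+\frac3\eta\left[1-\left(\frac{Q_-}{Q_0}\right)^{\eta}\right].
\label{Lres}
\end{equation}
This reduces to (\ref{L0val}) for $\eta\to0$ and sums the leading logarithms to all orders in $Z\alpha$. For hafnium, $\eta=0.298$ and $R=6.9$ fm, so that $Q_0=28.6$ MeV. The two terms are then 6.9 and 7.4.

Eq.~(\ref{Lres}) is not exact in $Z\alpha$, and we can only estimate what it omits. Changing $Q_0$ by a factor of two shifts $L$ by $\pm1.6$. Taking $c=1\pm Z^2\alpha^2$ shifts it by $\pm2.0$. The lowest region is uncertain by about $3\pi Z\alpha(mR)^\eta=1.5$. Adding these linearly,
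\begin{equation}
L=14\pm5 .
\end{equation}
As a pessimistic alternative we also consider $L=7$, which discards all photons softer than $1/R$.

\medskip\noindent (b) {\it Photons absorbed by the nucleus:}
One photon of the triangle could end on the nucleus and gain a factor $Z$. With $\theta=a/M$, the triangle acts as $(\alpha/\pi)\,\theta\,{\bf E}\cdot{\bf B}$, that is, as a current $(\alpha/\pi)\nabla\theta\times{\bf E}$. A spinless state has only a charge form factor, so this current has no ground-state matrix element.

The current does exist in the body-fixed frame of a deformed nucleus, where it can act in second order together with the quadrupole potential. We estimate this effect to lowest order in $Z\alpha$ for a uniform nucleus of radius $R(1+\delta P_2)$. Let $h=({\bf x}^2/R^2)$ inside and $h=(R/|{\bf x}|)^3$ outside. The full potential varies along the surface by $\frac25(Z\alpha/R)\,\delta P_2$, which fixes the surface current. Up to signs, the quadrupole potential and the magnetic field of this current obey
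\begin{equation}
U=\frac35\,\frac{Z\alpha}{R}\,\delta\,hP_2,\qquad
e\,{\bf x}\cdot{\bf B}=\frac{12}{25}\,\frac\alpha\pi\,\theta\,\frac{Z\alpha}{R}\,\delta\,hP_2 .
\end{equation}
We use second-order perturbation theory with the propagator $-\boldsymbol\alpha\cdot{\bf p}/{\bf p}^2$, expand to first order in gradients of the electron field, and average over orientations. The result has magnitude
\begin{equation}
\tfrac23\,T\;\nabla\!\cdot(\psi^\dagger\boldsymbol\Sigma\psi)=\tfrac43\,mT\;\bar\psi\,i\gamma_5\psi,\qquad
T=\int d^3x\;e\,({\bf x}\cdot{\bf B})\,(-\nabla^2)^{-1}U .
\end{equation}
Since $\int d^3x\,hP_2\,(-\nabla^2)^{-1}hP_2=8\pi R^5/63$, its ratio to the main term $\kappa a\cdot4\pi R^3/3$ is
\begin{equation}
\frac{64\pi}{875}\,\frac{Z^2\alpha\,\delta^2}{L}\simeq0.02\qquad(\delta\simeq0.18).
\end{equation}
This lies well within the error on $L$.

\medskip\noindent (c) {\it Other contributions:}
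The second operator in (\ref{odd}) has no expectation value in a $0^+$ nucleus. Closing its muon loop shifts the QCD vacuum angle, which we assume as usual to be relaxed to zero.

An electron EDM requires two photons on the muon loop and two on the quark loop. On dimensional grounds $d_e\sim e(\alpha/\pi)^3m_e\im C$, or about $10^{-33}\,e\,$cm at the limit derived below. This is over three orders of magnitude below the sensitivity of \cite{JILA}. The induced nucleon EDMs are likewise far below the $10^{-23}\,e\,$cm which paramagnetic molecules can detect \cite{FST}.

Sneutrino--Higgs mixing through a muon loop acts as a shift of $\lambda_{131}$. Its relative size is $y_ey_\mu/16\pi^2\simeq10^{-11}/\cos^2\!\beta$, times a logarithm and a mass ratio. For moderate $\tan\beta$ this is small compared with $\kappa=1.8\times10^{-7}$.

\medskip\noindent (d) {\it The limit:}
Eq.~(\ref{master}) now reads $C_S=0.096\,{\rm GeV}^2\,\im C$, and (\ref{exp}) gives
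\begin{equation}
|\im C|\lesssim5.5\times10^{-9}\,{\rm GeV}^{-2}\times\frac{14}{L}\times\frac{8.7}{g_d}.
\label{limit}
\end{equation}
For the central values this means
\begin{equation}
|\im(\lambda_{232}\lambda'^*_{311})|\lesssim
\begin{cases}1.2\times10^{-4} & (m_{\sn}=200\ {\rm GeV}),\\ 2.7\times10^{-3} & (m_{\sn}=1\ {\rm TeV}).\end{cases}
\label{limit2}
\end{equation}
Table~\ref{tab} compares this with the earlier limits. As with any single EDM bound, we assume that unrelated $CP$-odd sources do not cancel the effect. If an arbitrary electron EDM is admitted, the joint fit to HfF$^+$ and ThO gives $|C_S|<1.9\times10^{-9}$ at 90\% CL \cite{JILA}, and (\ref{limit}) weakens by a factor of about four.

\begin{table}[htbp]
\centering
\caption{Upper limits on $|\im(\lambda_{232}\lambda'^*_{311})|$ for slepton masses of 1 TeV.}
\label{tab}
\medskip
\begin{tabular}{lc}\hline
source & limit\\ \hline
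$\pi\to\mu\nu$, arbitrary phase & 0.59\\
neutron EDM \cite{ADSX} & 0.146\\
$\pi\to\mu\nu$, real part set to zero & 0.044\\
HfF$^+$, pessimistic input ($L=7$, $g_d=6.3$) & 0.0074\\
HfF$^+$, central input ($L=14$, $g_d=8.7$) & 0.0027\\ \hline
\end{tabular}
\end{table}

The derivation uses only the operator (\ref{odd}). The same limit therefore holds for $\im(\lambda_{122}\lambda'^*_{111})$. In the Standard Model effective field theory it reads
\begin{equation}
|\im C_{\ell edq}^{2211}(1\,{\rm TeV})|\lesssim2.7\times10^{-3}\ {\rm TeV}^{-2}\simeq(19\ {\rm TeV})^{-2}.
\label{smeft}
\end{equation}
Because $g_u\simeq g_d$, it applies equally to $C_{\ell equ}^{(1)2211}$.

\section{Sleptons at Hadron Colliders}

The resonant cross section for $d\bar d\to\sn_\tau\to\mu^+\mu^-$ is proportional to $|\lambda_{232}\lambda'_{311}|^2/\Gamma_{\sn}$. A limit on the modulus is therefore needed. By (\ref{z}) and (\ref{limit}), $|\im z|\lesssim4.5\times10^{-3}\,\xi$. Barring extreme stau mixing ($\xi\gtrsim10$), this cuts the ring (\ref{ring}) down to two small regions.

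\medskip\noindent (a) {\it The region $z\simeq-2$:}
Here the $\pi\mu\nu$ vertex has the opposite sign to that of the Standard Model. The pion pole in muon capture contains this vertex, and capture is known to constrain pseudoscalar contact terms \cite{GL}. The pole dominates the induced pseudoscalar coupling $g_P$, which would therefore change sign. The measured value is $g_P=8.06\pm0.55$, against a prediction of $8.26\pm0.23$ \cite{MuCap}.

The accompanying scalar coupling has strength $|z|\,m_\mu(m_u+m_d)/m_\pi^2\simeq0.07$. It cannot compensate the change in the pseudoscalar amplitude, which is $2g_P|{\bf q}|/2m_N\simeq0.9$ in the same units. This region is excluded.

\medskip\noindent (b) {\it The region $z\simeq0$:}
Eq.~(\ref{ring}) gives $|\re z|<2.9\times10^{-3}$, and (\ref{xi}) converts this into
\begin{equation}
|\re C|<3.5\times10^{-9}\,{\rm GeV}^{-2}\,\left(1+m_W^2/m^2_{\sn}\right).
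\label{real}
\end{equation}
The limits on the real and imaginary parts are now of similar size. Adding (\ref{limit}) and (\ref{real}) in quadrature, we find for any phase
\begin{equation}
|\lambda_{232}\lambda'_{311}|\lesssim
\begin{cases}1.5\times10^{-4}\simeq(0.012)^2 & (m_{\sn}=200\ {\rm GeV}),\\ 3.2\times10^{-3} & (m_{\sn}=1\ {\rm TeV}).\end{cases}
\label{modulus}
\end{equation}
For a 200 GeV sneutrino of width 1 GeV, this product is about 40 times smaller than the Tevatron sensitivity estimated in \cite{K}. The corresponding rate is smaller by more than three orders of magnitude.

We have not recast the LHC data, so the comparison with them is only indicative. For sleptons beyond the kinematic reach, the Drell--Yan tails constrain scalar first-generation operators at a level of order $10^{-2}\,{\rm TeV}^{-2}$ \cite{tails}. The limit (\ref{smeft}) is a few times smaller, and is comparable with pessimistic input. For accessible masses the resonance searches \cite{LHC} give bounds proportional to $\Gamma_{\sn}^{1/2}$, which can be stronger than (\ref{modulus}) if the sneutrino is sufficiently narrow. The bound (\ref{modulus}) does not depend on the width or on the $R$-parity conserving decay modes.

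For the electron channel the muon loop plays no role. There we add nothing to the known tree-level mechanisms \cite{mesons,Herczeg}.

\section{Summary}

The couplings which produce a dimuon sneutrino resonance at hadron colliders also produce, if their product is complex, a $CP$-odd electron--nucleus interaction given by eq.~(\ref{master}). The HfF$^+$ measurement then improves the EDM limit on $\im(\lambda_{232}\lambda'^*_{311})$ by a factor of about 50. It improves the pion-decay limit on a purely imaginary product by a factor of about 16. With pessimistic theoretical input these factors are 20 and 6. Combined with pion decay and muon capture, it yields the phase- and width-independent bound (\ref{modulus}). The main uncertainty is the Coulomb correction, which is known here only to leading logarithmic accuracy and could be fixed by a numerical calculation with the Dirac--Coulomb propagator.

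\end{document}
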